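\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CHAT}{\widehat{\C}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\ELsys}{sys_{EL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title[The largest extremal length systole with six punctures]{The largest
extremal length systole of a sphere with six punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

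\begin{abstract}
We prove that the extremal length systole of six-times-punctured spheres has a
unique global maximizer. Contrary to a conjecture of Fortier Bourque,
Mart\'inez-Granado and Vargas Pallete, it is not the regular octahedron, but an
octahedron whose equator is slightly puckered.
\end{abstract}
\maketitle

\section{Introduction}

The extremal length of a simple closed curve on a Riemann surface is the
reciprocal of the largest modulus of an embedded annulus in its homotopy class.
The smallest extremal length of an essential closed curve on $X$ is called the
\emph{extremal length systole} and written $\ELsys(X)$. It was studied in
\cite{MV,FMV,DF} as a conformal counterpart of the hyperbolic systole and of
Hermite's invariant for lattices \cite{Bav}. To maximize it over a moduli space
is to find the surface in which fat annuli are hardest to embed.

For tori the maximizer is the hexagonal torus, and for spheres with four
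punctures it is the regular tetrahedron punctured at its vertices \cite{FMV}.
Both moduli spaces have complex dimension one, and in both cases a single flat
metric computes the extremal length of every simple curve. In higher dimension,
the metric depends on the curve and packing arguments no longer apply. As far as
we know, no global maximizer has been published in that setting.

Fortier Bourque, Mart\'inez-Granado and Vargas Pallete \cite{FMV} proved that
the Bolza surface $\calB$ is a strict local maximizer in genus two. They also
showed that its quotient, the punctured regular octahedron
$\calO=\CHAT\setminus\{0,\infty,\pm1,\pm i\}$, has extremal length systole
\[
F_0=2.7995746\ldots,
\]
and they conjectured that this is the maximum among spheres with six punctures
\cite[Section 7]{FMV}.

We disprove this conjecture and find the actual maximizer. It belongs to the
family
\[
\calO_r=\CHAT\setminus\{0,\infty,\pm r,\pm i/r\},
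\]
in which the equatorial vertices of the octahedron are moved alternately up and
down.

\begin{thm}\label{thm:main}
The extremal length systole attains its maximum over the moduli space of
six-times-punctured spheres at exactly one point. This point is $\calO_{r_*}$
for some $r_*\in(1.0203,1.0212)$, and the maximum lies in $(2.79993,2.80002)$.
It is realized by exactly eight curves: the four that separate opposite faces,
and the four that surround the edges from $0$ to $\pm i/r_*$ and from $\infty$
to $\pm r_*$. The regular octahedron is not even a local maximizer.
\end{thm}

The number $r_*$ is the parameter at which these two sets of four curves have
the same extremal length. We do not have a closed formula for it.

The global part of the proof takes place on the double cover of genus two. We
show that a short vector in its period lattice produces a fat annulus, although
possibly in a different homology class. Voronoi's reduction theory then confines
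the lattice of any competitor to a neighborhood of $D_4$, and hence the
competitor to a neighborhood of $\calO$.

The local part is more delicate, because the maximum exceeds $F_0$ by only about
one part in seven thousand. The four shortest curves on $\calO$ are stationary
in a $3$-dimensional space of directions. Within that space, the twelve next
shortest curves cut out a small rhombic dodecahedron, and the maximizer sits at
one of its vertices of valence four. To prove this we need a second derivative
of extremal length with an explicit remainder. General second variation formulas
are known \cite{Miy}. We get the remainder by comparing extremal length with a
Hodge norm, whose Taylor coefficients obey universal bounds.

It was observed in \cite{FMV} that either $\calO$ is not a local maximizer or
Voronoi's criterion fails at $\calO$. Theorem~\ref{thm:main} shows that the
first alternative holds. The situation is different for the hyperbolic systole,
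which $\calO$ does maximize \cite{Sch}, although non-arithmetic maximizers occur
for other numbers of punctures \cite{LY}.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls what we need about extremal length and Hodge
norms. In Section~\ref{sec:coord} we introduce coordinates near the octahedron.
Section~\ref{sec:pucker} shows that puckering lengthens the face curves, and
Section~\ref{sec:global} shows that every competitor is close to $\calO$. We
prove Theorem~\ref{thm:main} in Section~\ref{sec:max}. The decimal constants are
rounded values of elementary functions, beta functions and rapidly convergent
series. No step relies on a computer search.

\section{Extremal length and Hodge norms}\label{sec:prelim}

\subsection{Known facts}
Let $X$ be a sphere with six punctures and let $Y$ be its double cover of genus
two. The extremal metric of an essential simple closed curve comes from a
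quadratic differential $q$ with a single horizontal cylinder, which we call the
differential of the curve. We write $\|q\|=\int|q|$. The following facts are in
\cite[Sections 3--7]{FMV}.
\begin{enumerate}
\item The systole of $X$ is realized only by simple curves.
\item Non-separating simple curves on $Y$ correspond to curves on $X$ that
separate two punctures from four. The extremal length on $X$ is twice that
on $Y$.
\item On $\calO$, the four \emph{face curves}, which separate opposite faces,
have extremal length $F_0$. The twelve \emph{edge curves}, which surround the
edges, have extremal length $2\sqrt2$. Every other essential simple curve has
extremal length at least $2\sqrt3$.
\item The differentials of the edge curve around $[0,1]$ and of a face curve are
\begin{equation}\label{eq:known}
\frac{(z+1+\sqrt2)^2}{z(1-z^4)}\,dz^2\qquad\text{and}\qquad
\frac{Z\,dZ^2}{(1-Z^3)(Z^3+(2+\sqrt3)^3)},
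\end{equation}
where the coordinate $Z$ puts the centers of the two faces at $0$ and $\infty$.
\item If the punctures $z_j$ move with velocities $V_j$, then Gardiner's formula
\cite{Gar} reads
\begin{equation}\label{eq:res}
d\log\EL=-\frac{2\pi}{\|q\|}\re\sum_j\Res_{z_j}(q\cdot V_j).
\end{equation}
\end{enumerate}

We will also use Dirichlet's principle. Suppose that a function equals $0$ on
one continuum and $1$ on another, and that these continua contain two and four
of the punctures. Then some curve separating two punctures from four has
extremal length at most the energy of the function.

\subsection{Quasiconformal deformations}
The next estimate is a standard form of the Reich--Strebel inequalities (see
\cite{Gar}).

\begin{lem}\label{lem:RS}
Let $q$ be the differential of $\alpha$ on $X$, with $\|q\|=1$, and let $X_\nu$
be the deformation of $X$ by a Beltrami differential $\nu$. Then
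$1/I_-\le\EL(\alpha,X_\nu)/\EL(\alpha,X)\le I_+$, where
\[
I_\pm=\int\frac{(1+|\nu|^2)|q|\pm2\re(\nu q)}{1-|\nu|^2}
\le1\pm2\re\int\nu q+\frac{2}{1-\|\nu\|_\infty}\int|\nu|^2|q|.
\]
\end{lem}
\begin{proof}
The integrals $I_+$ and $I_-$ are the energies of $|\im\sqrt q|$ and
$|\re\sqrt q|$ in the new conformal structure. For the upper bound, apply
Dirichlet's principle to the height function of the cylinder. For the lower
bound, use the pointwise norm of $\re\sqrt q$ as a conformal metric. In that
metric, every curve homotopic to $\alpha$ is at least as long as the
circumference of the cylinder. The last inequality holds pointwise.
\end{proof}

\subsection{Hodge norms}
On a closed Riemann surface $Y$, let $Q(\eta)=\int\eta\wedge*\eta$ be the energy
of the harmonic representative of $\eta\in H^1(Y,\R)$. This quadratic form has
determinant one on $H^1(Y,\Z)$. We transfer it to homology by Poincar\'e
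duality.

Let $a\ne0$ be a homology class. Suppose that a holomorphic $1$-form
$\theta\neq0$ has real periods on all classes whose intersection number with $a$
is zero. Then $\im\theta$ is proportional to the dual of $a$, and
\begin{equation}\label{eq:hodge}
Q(a)=\Big|\int_a\theta\Big|^2\Big/\int_Y|\theta^2|.
\end{equation}
In genus two, $\theta^2$ descends to the sphere. Rauch's variational formula
\cite{Rau} then says that $d\log Q(a)$ is given by \eqref{eq:res} with
$q=\theta^2$.

\begin{lem}\label{lem:cara}
Let $Y_u$ be a holomorphic family of closed Riemann surfaces over the unit disk
and let $\eta\ne0$ be a real class. Then for real $u$ we have
\[
Q_u(\eta)/Q_0(\eta)=1+\sum_{n\ge1}e_nu^n\qquad\text{with }|e_n|\le2.
\]
\end{lem}
\begin{proof}
The space $H^{1,0}(Y_u)$ is the graph of a linear map
$W(u):H^{1,0}(Y_0)\to H^{0,1}(Y_0)$ which is holomorphic in $u$ and has norm
less than $1$. This is the period map to the Siegel disk. The operator
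$T(u)=W(u)\oplus\overline{W(\bar u)}$ on $H^1(Y_0,\C)$ is also holomorphic in
$u$ and has norm less than $1$.

For real $u$, the Hodge star of $Y_u$ is $(1+T)*(1+T)^{-1}$, and $T$
anticommutes with $*$. Hence
$Q_u(\eta)=\langle(1-T)(1+T)^{-1}\eta,\eta\rangle$. The right-hand side is
holomorphic with positive real part on the whole disk, so Carath\'eodory's
coefficient bound applies.
\end{proof}

\section{Coordinates near the octahedron}\label{sec:coord}

\subsection{The coordinates}
Define
\[
(\varphi_1,\varphi_2,\varphi_3)=\frac{(1-z^2,\ i(1+z^2),\ 2z)}{z(1-z^4)}\,dz^2,
\qquad\rho=\frac{1+|z|^2}{|z(1-z^4)|}\,|dz|^2,
\qquad\mu_\zeta=\sum_j\zeta_j\frac{\overline{\varphi_j}}{\rho}
\]
for $\zeta=x+iy\in\C^3$. Let $X_\zeta$ be the deformation of $\calO$ by
$\mu_\zeta$. We keep the names face curve and edge curve on $X_\zeta$. If
$p\in S^2$ corresponds to $z$ under stereographic projection, then
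\begin{equation}\label{eq:mu}
|\mu_\zeta|^2=|\zeta|^2-|\zeta\cdot p|^2\pm2\,p\cdot(x\times y),
\end{equation}
with a fixed sign. The norm $\|\zeta\|:=\|\mu_\zeta\|_\infty$ thus satisfies
$\|\zeta\|\le|x|+|y|\le\sqrt2\,|\zeta|$.

The $48$ symmetries of the octahedron preserve $\rho$. They act on the
coordinates by $(x,y)\mapsto(Sx,\pm Sy)$, where $S$ ranges over the signed
permutation matrices and $\pm$ is the product of the signs in $S$. The antipodal
map corresponds to $S=-I$.

Let $\sigma=\rho/\int\rho$. By symmetry, the odd moments of $\sigma$ vanish and
$\int p_ip_j\,d\sigma=\delta_{ij}/3$. It follows that
$\int\mu_\zeta\varphi_j=\frac23\zeta_j\int\rho$. Moreover, if
$q=(bz+c)^2dz^2/(z(1-z^4))$ has norm one, then $|q|=(1+n\cdot p)\sigma$ for a
unit vector $n$, so that
\begin{equation}\label{eq:L2}
\int|\mu_\zeta|^2\,d\sigma=\tfrac23|\zeta|^2\qquad\text{and}\qquad
\int|\mu_\zeta|^2|q|\le\tfrac23(|\zeta|^2+|x||y|)\le|\zeta|^2.
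\end{equation}
These $q$ are the squares of holomorphic $1$-forms on $\calB$.

\subsection{First derivatives}
The edge differential in \eqref{eq:known} equals
$(1+\sqrt2)(\varphi_1-i\sqrt2\varphi_2+\varphi_3)$ and has norm
$\sqrt2(1+\sqrt2)\int\rho$. By Lemma~\ref{lem:RS} and symmetry, the logarithmic
derivatives at $\zeta=0$ of the extremal lengths of the edge curves are
$\frac43\lambda_e$, where $\lambda_e$ ranges over the twelve linear forms
\begin{equation}\label{eq:lambda}
\lambda_e(\zeta)=\frac{s_ix_i+s_jx_j}{\sqrt2}+s_is_jy_k,
\qquad\{i,j,k\}=\{1,2,3\},\quad s_i,s_j=\pm1.
\end{equation}
Note that $\sum_e\lambda_e(\zeta)^2=4|\zeta|^2$. An edge differential lifts to
the square of a $1$-form with one cylinder on $\calB$. The corresponding
homology class therefore has $Q=\sqrt2$, and its Hodge norm also has logarithmic
derivative $\frac43\lambda_e$.

A face curve is preserved by the antipodal map and by a rotation of order three.
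Hence the logarithmic derivatives for the face curves are $A\,\mathbf f\cdot y$,
where $A$ is a real constant and $\mathbf f$ ranges over $(1,1,1)$, $(1,-1,-1)$,
$(-1,1,-1)$ and $(-1,-1,1)$. In particular, the four normalized face
differentials add up to zero. We compute $|A|$ in Corollary~\ref{cor:line}.

\begin{lem}\label{lem:bounds}
If $\|\zeta\|<1$, then on $X_\zeta$ the edge curves $e$ and the face curves
$\mathbf f$ satisfy
\begin{gather}
\frac1{1-\frac43\lambda_e+R_\zeta}\le\frac{\EL(e)}{2\sqrt2}
\le1+\tfrac43\lambda_e+R_\zeta,\qquad
R_\zeta:=\frac43\,\frac{|\zeta|^2+|x||y|}{1-\|\zeta\|},\label{eq:E}\\
\frac{\EL(\mathbf f)}{F_0}\le1+A\,\mathbf f\cdot y
+\frac{2|\zeta|^2}{1-\|\zeta\|},\label{eq:F}\\
\frac14\sum_{\mathbf f}\frac{\EL(\mathbf f)}{F_0}
\le1+\frac43\,\frac{|\zeta|^2}{1-\|\zeta\|^2}.\label{eq:avg}
\end{gather}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:RS}. For \eqref{eq:E}, use \eqref{eq:L2}. For \eqref{eq:F},
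the last term of \eqref{eq:mu} integrates to zero by antipodal symmetry. For
\eqref{eq:avg}, average the exact expressions for $I_+$. The terms
$\re(\mu_\zeta q)$ cancel pointwise, and the average of the four measures $|q|$
has the same first and second moments as $\sigma$.
\end{proof}

\subsection{Changing the base point}
For an essential simple curve $\alpha$, put
$f_\alpha(\zeta)=\log\EL(\alpha,X_\zeta)$. Let $\sigma_{\alpha,\zeta}$ be the
area measure of its normalized differential on $X_\zeta$, pulled back
to $\calO$.

\begin{lem}\label{lem:C11}
If $\|\zeta\|$ and $\|\zeta+\Delta\|$ are less than $0.013$, then
\begin{equation}\label{eq:taylor}
|f_\alpha(\zeta+\Delta)-f_\alpha(\zeta)-d_\zeta f_\alpha(\Delta)|
\le2.1\int|\mu_\Delta|^2\,d\sigma_{\alpha,\zeta}.
\end{equation}
If in addition $\zeta$ is real, then
$|d_\zeta f_\alpha(\Delta)-d_0f_\alpha(\Delta)|
\le|\zeta|\,(4.2\,|\re\Delta|+8.4\,|\im\Delta|)$.
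\end{lem}
\begin{proof}
Up to a unimodular factor independent of $\Delta$, the Beltrami differential
from $X_\zeta$ to $X_{\zeta+\Delta}$ is
$\nu=\mu_\Delta/(1-\overline{\mu_\zeta}\mu_{\zeta+\Delta})$. We have
$|\nu|\le1.001|\mu_\Delta|<0.027$, and $\nu$ differs from the linear expression
$\mu_\Delta/(1-|\mu_\zeta|^2)$ by at most $0.014|\mu_\Delta|^2$. So
\eqref{eq:taylor} follows from Lemma~\ref{lem:RS}.

On a convex open subset of Euclidean space, a two-sided Taylor bound
$C|\Delta|^2$ makes the gradient $2C$-Lipschitz. We apply this with $C=2.1$ on
$\R^3$ and with $C=4.2$ on $\C^3$.
\end{proof}

\section{Puckering the equator}\label{sec:pucker}

Write $r=e^\delta$ and $u=\tanh\delta$. For real $\delta$, the symmetries of
$\calO_r$ permute its face curves transitively. Let $F(\delta)$ be their common
extremal length. The goal of this section is the following estimate.

\begin{prop}\label{prop:face}
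If $\delta$ is real and $|\sinh2\delta|\le0.042$, then
\[
F(\delta)\ge(1-10^{-6})(1+0.3243\,u^2-2.01\,u^4)\,F_0.
\]
Moreover, $F(\delta)>F_0$ for all sufficiently small $\delta\neq0$.
\end{prop}

\subsection{An auxiliary surface of genus two}
The map $w=(\xi-1/\xi)/(2i)$, where $\xi=e^{-i\pi/4}z$, has degree two and
critical values $\pm1$. It sends both $\{0,r,i/r\}$ and $\{\infty,-r,-i/r\}$ to
$\{\infty,\pm k\}$, where
\[
k=\sin(\pi/4+i\delta),\qquad k^2=(1-g)/2,\qquad g=-i\sinh2\delta.
\]
The preimage of the lower unit semicircle is the face curve separating these two
triples.

For $c$ in the upper half-plane and distinct from $\pm k$, consider the surface
of genus two branched over $\infty,\pm1,\pm k,c$, with its holomorphic $1$-form
\[
\theta=\sqrt{\frac{w-c}{(w^2-1)(w^2-k^2)}}\;dw.
\]
Let $a$ be the class of a lift of a loop around the lower semicircle, and put
$H(k,c)=Q(a)$ and $L=\int_a\theta$. Let $\ell_0$, $\ell_1$ and $\ell_{-1}$ be
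the integrals of $\theta$ along the straight lines from $c$ to $i\infty$, $-k$
and $k$. We choose the branches so that $L=2(\ell_0+\ell_1+\ell_{-1})$. We call
$c$ \emph{balanced} if the three $\ell_j$ have the same argument.

At $(k_0,c_0)=(1/\sqrt2,\,i/\sqrt2)$, the pullback of $\theta^2$ is a multiple
of the face differential of $\calO$. There the $\ell_j$ are equal and $H=F_0$.

\begin{lem}\label{lem:bal}
If $c$ is balanced, $|c|<0.73$ and $|k|^2<0.51$, then $F(\delta)\ge H(k,c)$.
\end{lem}
\begin{proof}
On the semicircle $w=e^{-i\phi}$ we have
\[
\theta^2=\frac{1-c/w}{1-k^2/w^2}\,\frac{d\phi^2}{2i\sin\phi}.
\]
Since $\arcsin0.73+\arcsin0.51<\pi/2$, the argument of $\theta$ stays in an
interval of length less than $\pi/2$. The face curve is therefore transverse to
the vertical foliation of the pullback of $(\theta/L)^2$, with transverse
measure $1$. A transverse curve minimizes the transverse measure in its homotopy
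class \cite[Expos\'e 5]{FLP}. The pullback metric thus gives
$F(\delta)\ge|L|^2/\int|\theta^2|$, the integral being taken over either double
cover.

The numbers $2\ell_j$ are the periods of $\theta$ on a basis of the real classes
that have zero intersection with $a$. As $c$ is balanced, \eqref{eq:hodge}
applies to $\theta/L$, and our lower bound equals $H(k,c)$.
\end{proof}

\subsection{Linearization}
Write $k=k_0(1-h/2)$ and $c=c_0(1+\kappa)$, so that $h=g+O(g^2)$.

\begin{lem}\label{lem:lin}
To first order in $(h,\kappa)$, and with coefficients rounded to five places,
\begin{align}
\log(\ell_{\pm1}/\ell_0)&=(0.72873\,\kappa-0.31347\,h)
\pm i\,(0.49600\,\kappa+0.34869\,h),\label{eq:lin1}\\
4\pi F_0\,c/L^2&=-0.25481\,\big(1+\tfrac23\kappa+0.34964\,h\big).\label{eq:lin2}
\end{align}
\end{lem}
\begin{proof}
We pass to a coordinate that displays the three-fold symmetry. Put
\[
R=(2+\sqrt3)(1+h/\sqrt3),\quad s=R^{-3},\quad
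\eps=(1-1/\sqrt3)h,\quad\omega=e^{2\pi i/3}.
\]
Write $Z=\sqrt R\,e^{\vartheta}$ and $1+\eps=\sqrt R\,e^{\vartheta_0}$, and set
\[
w=\frac{1+\sinh\vartheta_0\sinh\vartheta}{i(\sinh\vartheta-\sinh\vartheta_0)}.
\]
This is a rational function of $Z$ of degree two with critical values $\pm1$,
and it is invariant under $Z\mapsto-R/Z$. Differentiating it shows that, to
first order, the points $\omega^j+\eps\omega^{-j}$ with $j=0,1,-1$ map to
$\infty,-k,k$. It also shows that the preimage $b$ of $c$ near $0$ satisfies
\begin{equation}\label{eq:b}
\kappa=(3\sqrt3-3)\,b-(\sqrt3-\tfrac32)\,h.
\end{equation}
To first order, the pullback of $\theta^2$ is therefore proportional to
\begin{equation}\label{eq:qZ}
\frac{(Z-b)(1+bZ/R)\,dZ^2}{(1+3\eps Z-Z^3)(1-3\eps Z^2/R^2+sZ^3)}.
\end{equation}

Let $I[f]=\int_0^1f(\tau)\,[\tau(1-\tau)(1+s\tau)]^{-1/2}\,d\tau$. We regard
$\ell_j$ as half an integral around a closed contour, differentiate, and
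substitute $Z=\omega^j\tau^{1/3}$. Up to a term independent of $j$, the product
of $I[1]$ and the variation of $\log\ell_j$ is
\[
\omega^{-j}\left(-\frac b2I[\tau^{-1/3}]
+\frac{3\eps}{2R^2}I\Big[\frac{\tau^{2/3}}{1+s\tau}\Big]\right)
+\omega^{j}\left(\frac b{2R}I[\tau^{1/3}]
-\frac{3\eps}2I\Big[\frac{\tau^{1/3}}{1-\tau}\Big]\right),
\]
where the last integral is a finite part. Expanding in $s=0.0192379\ldots$ turns
each integral into a series of beta values, and we find
\begin{gather*}
I[1]=3.126644,\qquad I[\tau^{-1/3}]=7.26861,\qquad I[\tau^{1/3}]=2.22718,\\
I[\tau^{2/3}/(1+s\tau)]=1.78540,\qquad I[\tau^{1/3}/(1-\tau)]=-1.45845.
\end{gather*}
Hence
\[
I[1]\log(\ell_{\pm1}/\ell_0)
=(5.00388\,b-3.56993\,\eps)\pm i\,(3.40581\,b+1.72806\,\eps),
\]
which is \eqref{eq:lin1} by \eqref{eq:b}.

The terms in $\omega^{\pm j}$ cancel in the sum over $j$, so the square root of
\eqref{eq:qZ} has period $2I[1]$ around the face curve, to first order. Now
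compare the principal parts of $(\theta/L)^2$ at $w=\infty$ and at $Z=1+\eps$.
This gives
\[
L^{-2}=-i(1+\eps)\cosh\vartheta_0\cdot\frac{\mathsf r}{4I[1]^2}
\]
up to sign, where $\mathsf r$ is the residue at $1+\eps$ of the rational
function in \eqref{eq:qZ}. At the base point, $c/L^2$ thus has modulus
$\sqrt3/(24(1+s)I[1]^2)$. It is negative, by the formula in the proof of
Lemma~\ref{lem:bal} and the symmetry $w\mapsto-\bar w$. Its logarithmic
variation is
\[
2(\sqrt3-1)\,b
+\Big(\frac{3-\sqrt3}{6}+2\sqrt3\,s\,\partial_s\log I[1]\Big)h,
\qquad s\,\partial_s\log I[1]=-0.004730.
\]
Together with \eqref{eq:b}, this gives \eqref{eq:lin2}.
\end{proof}

Let $\gamma=0.43016\ldots$ be the exact ratio $\kappa/h$ for which the first
bracket in \eqref{eq:lin1} vanishes.

\begin{lem}\label{lem:exist}
If $g=iv$ with $v$ real and $|v|\le0.042$, then there is a balanced
$c=c_0(1+\kappa)$ with $|\re\kappa|\le0.01$ and $|\im\kappa-\gamma v|\le0.01$.
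\end{lem}
\begin{proof}
Throughout this square, $|k-k_0|\le0.015$ and $|c-c_0|\le0.022$. We bound the
error in \eqref{eq:lin1} by differentiating twice along the segment from
$(k_0,c_0)$ to $(k,c)$, parametrized by $[0,1]$.

With $w=(1-\tau)c+\tau k$, the number $\ell_{-1}$ is a fixed multiple of
\[
(k-c)\int_0^1e^{\chi}\sqrt{\frac{\tau}{1-\tau}}\,d\tau,\qquad
e^\chi=[(w+k)(1-w)(1+w)]^{-1/2}.
\]
The factors $k-c$, $w+k$, $1-w$ and $1+w$ are affine along the segment, with
relative changes at most $0.037$, $0.037$, $0.052$ and $0.022$. Therefore
$|(\log(k-c))''|\le0.0015$, $|\chi'|\le0.058$ and $|\chi''|\le0.0025$.

At the base point, $\arg(w+k)\in[0^\circ,45^\circ]$, and
$1-w^2=\frac32-\tau-i\tau(1-\tau)$ has argument in $[-27^\circ,0^\circ]$. Along
the segment, the argument of $e^\chi$ thus stays in an interval of length
$43^\circ$. If we normalize the integrand to a complex measure of mass one, its
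total variation is at most $K=1.08$. The second derivative of the logarithm of
the integral is the mean of $\chi''$ plus half the double mean of
$(\chi'(\tau)-\chi'(\tau'))^2$. Its modulus is thus at most
$K\sup|\chi''|+K^2\sup|\chi'|^2$. We conclude that $\log\ell_{-1}$ differs from
its linearization by less than $0.0041$. The same holds for $\ell_1$ by
symmetry.

Similarly, $\ell_0$ is a fixed multiple of
$\int_0^\infty\sqrt\tau\,[(w^2-1)(w^2-k^2)]^{-1/2}d\tau$ with $w=c+i\tau$. This
integrand is positive at the base point, and its four linear factors have
relative changes at most $0.018$, $0.018$, $0.037$ and $0.037$. The error for
$\log\ell_0$ is therefore less than $0.003$.

Consider the imaginary parts of the half-sum and the half-difference of
$\log(\ell_{\pm1}/\ell_0)$. They are within $0.0071$ of
$0.72873\im(\kappa-\gamma h)$ and within $0.0041$ of
$\re(0.496\,\kappa+0.34869\,h)$ respectively. Since $|\im h-v|<0.00001$ and
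$|\re h|<0.00045$, the first takes opposite signs on the horizontal sides of the
square and the second takes opposite signs on its vertical sides. They have a
common zero by the Poincar\'e--Miranda theorem.
\end{proof}

\subsection{The face curves}

\begin{proof}[Proof of Proposition~\ref{prop:face}]
We approximate the balanced point by a holomorphic function of $\delta$. Put
$k'=\cos(\pi/4+i\delta)$ and
\[
c(\delta)=i\,k^{1/2-\gamma}(k')^{1/2+\gamma}.
\]
On the strip $|\im\delta|<\pi/4$, the functions $k$, $k'$ and $k'/k$ have
positive real part. Hence neither $c(\delta)$ nor $c(\delta)/k$ is real, and the
six branch points stay distinct. The map $u=\tanh\delta$ sends this strip onto
the unit disk, so Lemma~\ref{lem:cara} applies to
$H(\delta):=H(k,c(\delta))$. For real $\delta$, this function is even because of
the reflection $w\mapsto-\bar w$.

Let us find its quadratic coefficient. For real $\delta$ we have $g=iv$ and
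$\kappa=\gamma g+O(v^2)$, so \eqref{eq:lin1} shows that the $\ell_j$ have the
same argument up to $O(v^2)$. The $1$-form that computes $H$, normalized to have
period $1$ on $a$, is thus $\theta/L+O(v^2)$. For $\theta^2$, the residues in
\eqref{eq:res} at $\pm k$ add up to $-c\,dg/(1-g^2)$, and there is none at $c$.
Rauch's formula and \eqref{eq:lin2} give
\[
\frac{d\log H}{dv}=\re\frac{4\pi iH\,c}{L^2(1+v^2)}+O(v^2)
=0.25481\,\big(\tfrac23\gamma+0.34964\big)\,v+O(v^2).
\]
As $v=-2u+O(u^3)$, the coefficient of $u^2$ in $H(\delta)/F_0$ is $0.32433$ to
five places. By Lemma~\ref{lem:cara},
\begin{equation}\label{eq:H}
H(\delta)\ge(1+0.3243\,u^2-2.01\,u^4)\,F_0
\end{equation}
in the stated range.

Now fix $\delta$ and let $c^\sharp$ be the balanced point from
Lemma~\ref{lem:exist}. The $1$-form that computes $H(k,c)$ is a multiple of
$\frac{w-c'}{w-c}\,\theta$, where $c'$ depends smoothly on $c$ and $c'=c$ at
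$c^\sharp$. The residue of its square at $c$ is $O(|c'-c|^2)$. By Rauch's
formula, the first and second derivatives of $c\mapsto H(k,c)$ vanish at
$c^\sharp$.

We have $|c(\delta)/c_0-1-\gamma g|<0.0007$, so $|c(\delta)-c^\sharp|<0.0106$.
Both points have imaginary part at least $0.7$, and the half-plane $\im w>0.02$
contains none of the other branch points. Map this half-plane onto the unit
disk, sending $c^\sharp$ to $0$ and $c(\delta)$ to a real number. That number
has modulus less than $0.0078$. Lemma~\ref{lem:cara} now gives
\[
\frac{H(\delta)}{H(k,c^\sharp)}\le1+\frac{2(0.0078)^3}{1-0.0078}<1+10^{-6}.
\]
The first assertion follows from \eqref{eq:H} and Lemma~\ref{lem:bal}.

As $\delta\to0$, the implicit function theorem and \eqref{eq:lin1} provide a
balanced point $c^\sharp=c(\delta)+O(\delta^2)$. The same argument gives
$F(\delta)\ge H(\delta)-O(\delta^6)$, which proves the second assertion.
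\end{proof}

We translate this into the coordinates of Section~\ref{sec:coord}. Let
$\mathbf e=(0,0,1)$.

\begin{cor}\label{cor:line}
We have $|A|>0.97$. If $0.0106\le t\le0.0109$, then $X_{t\mathbf e}=\calO_r$ for
some $r\in(1.0203,1.0212)$, and its face curves have extremal length at least
$(1+1.15\,t^2)F_0$.
\end{cor}
\begin{proof}
The differential $\mu_{t\mathbf e}$ is invariant under $z\mapsto-z$ and
$z\mapsto i/z$. Hence $X_{t\mathbf e}=\calO_r$, where $\delta=\log r$ is
holomorphic in $t$. The symmetries $z\mapsto iz$ and $z\mapsto\bar z$ show that
$\delta$ is odd, and real for real $t$.

Consider the Hodge norm of the class lying over the edge $[0,1]$. Its
logarithmic derivative in $t$ is $2\sqrt2/3$ by \eqref{eq:lambda}. For the
derivative in $\delta$ we use \eqref{eq:res}, with $q$ the edge differential in
\eqref{eq:known}. The residues add up to $-2(1+\sqrt2)$. The cylinder of $q$ has
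circumference
\[
\tfrac12\big(B(\tfrac38,\tfrac12)+(1+\sqrt2)B(\tfrac18,\tfrac12)\big)=13.16455
\]
and extremal length $2\sqrt2$, so $\|q\|=61.2727$. The derivative is therefore
$\beta=4\pi(1+\sqrt2)/\|q\|=0.495129$, and $dt/d\delta=0.52516$ at $0$.

By \eqref{eq:res} and \eqref{eq:lin2}, the logarithmic derivative of the
extremal length of a face curve along the complex $\delta$-line is
$-0.25481\re(dg)$. As $dg=-2i\,d\delta$, we get $|A|=0.50962/0.52516>0.97$.

Next, apply Lemma~\ref{lem:cara} to the odd part of the same Hodge norm, once in
the disk $|t|<1$ and once in the disk $|u|<1$. In our range this yields
\[
\big|\tfrac{2\sqrt2}3\,t-\beta u\big|\le2.01\,(|t|^3+|u|^3).
\]
By continuity, $|u|<0.0209$ for $0\le t\le0.0109$. It follows that $u\ge1.9\,t$
if also $t\ge0.0106$. This gives the range for $r$, and the bound on extremal
length follows from Proposition~\ref{prop:face}.
\end{proof}

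\section{From cylinders to lattices}\label{sec:global}

In this section, $X$ is any six-times-punctured sphere with $\ELsys(X)\ge F_0$,
and $Y$ is its double cover.

\subsection{Short periods give fat annuli}

\begin{prop}\label{prop:period}
Every nonzero $\eta\in H^1(Y,\Z)$ satisfies $Q(\eta)\ge1.36$.
\end{prop}
\begin{proof}
Suppose that $E=Q(\eta)<1.36$. Write $\eta=\im\theta$ with $\theta$ holomorphic.
The horizontal leaves of $\theta$ lie in the level sets of a map $Y\to\R/\Z$, so
$Y$ is a union of horizontal cylinders of total area $E$. A cylinder of height
at least $1$ would give a curve on $X$ of extremal length at most $2E<F_0$. So
all heights are less than $1$.

It follows that $\theta$ has two simple zeros at different levels, and that each
cylinder goes from one zero to the other. The critical leaf through each zero is
a figure-eight. Hence there are three cylinders, with circumferences $E_1+E_2$,
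$E_1$, $E_2$ and heights $1-2l$, $2l$, $2l$ for some $l\in(0,\frac12)$. Then
$E=E_1+E_2$, and we may assume that $E_1\le E_2$.

The hyperelliptic involution reverses each cylinder. The sphere is therefore
made of two rectangles $R_i=[0,E_i]\times[0,\frac12]$, glued as follows. Within
distance $l$ of the top, the vertical sides of each $R_i$ are glued to each
other. Below that, the vertical sides of $R_1$ are glued to those of $R_2$. The
bottom circle and the two top circles are each folded onto an arc joining two
punctures.

\smallskip\noindent\emph{Case 1: $l\le0.07$.}
The top arcs and the top $0.07$ of the vertical sides form a continuum
containing four punctures. Removing it and the bottom arc leaves a cylinder of
circumference $E$ and height $\frac12$, with two vertical slits of length $0.07$
hanging from the top. If $E\le1.2$, then its core has extremal length at most
$E/0.43<F_0$. So assume that $E>1.2$ and put $\kappa=\pi/E$.

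Let $D$ be the distance from the top and $s_j$ the horizontal coordinate
measured from the $j$-th slit. The function
\[
h_j=\frac1\kappa\re\arccosh\frac{\cosh\kappa(D+is_j)}{\cosh(0.07\kappa)}
\]
is harmonic on the half-infinite cylinder minus that slit, vanishes on its
boundary, and satisfies $0\le h_j\le D$. Along $D=\frac12$ we have
$\cosh(\kappa h_j)\ge\cosh(\kappa/2)/\cosh(0.07\kappa)$. This implies
\[
h_j\ge0.43\qquad\text{and}\qquad
(\tfrac12-h_j)\tanh(\kappa h_j)\le0.07^2\kappa/2.
\]
These inequalities give first $h_j>0.49$ and then $\frac12-h_j<0.0095/E$.

The harmonic function $h_1+h_2-D$ has flux $E$. It is at most $0$ on the top and
on both slits, and at least $\frac12-0.019/E$ on the bottom. After truncating
and rescaling it, Dirichlet's principle gives a curve of extremal length at most
$E/(\frac12-0.019/E)<2.7982$. This is a contradiction.

\smallskip\noindent\emph{Case 2: $l>0.07$.}
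We first build a function on the model in which both rectangles have width
$E_1<0.68$ and $l=0.07$. Before the circles are folded, the function
$\frac{E_1}{2\pi}\log(z^2-1)$ identifies this model with
\[
\{z\in\C:\ e^{-0.14\pi/E_1}\le|z^2-1|\le e^{0.86\pi/E_1}\}
\supset\{0.5238\le|z^2-1|\le53\}.
\]
Here $R_1$ is the part in the right half-plane, and the vertical midline of
$R_2$ lies in $(-\infty,-1)$.

Consider the circles with diameters $[0.69,1.235]$ and $[-0.69,7.3]$. As a
function of $\re z$, the quantity $|z-1|^2|z+1|^2$ is concave on the first
circle and increasing on the second. Checking the endpoints shows that the
annulus between the circles lies in the model. The top of $R_1$ is inside the
small circle. The bottom circle, and the top and midline of $R_2$, are outside
the large one. Let $U$ be $1$ inside the small circle, $0$ outside the large
one, and harmonic in between. The inversive distance between the circles is
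$4.844\ldots$, so the energy of $U$ is $2\pi/\arccosh(4.844\ldots)<2.781$.

Since $U(\bar z)=U(z)$, the function $U$ takes the same values on the two
vertical sides of each rectangle. It therefore remains continuous when the
rectangles are reglued with any $l>0.07$. We can also widen $R_2$ to $E_2$ by
inserting a strip along its midline, on which we set $U=0$. Neither operation
changes the energy. The resulting function is $1$ on an arc joining two
punctures and $0$ on a continuum containing the other four. Hence
$\ELsys(X)<2.781$, again a contradiction.
\end{proof}

\subsection{The period lattice}
We need two properties of the twelve pairs of minimal vectors $\pm v$ of $D_4$,
scaled to length one. They form three orthonormal bases, and
\begin{equation}\label{eq:design}
\sum_{\pm v}\langle Sv,v\rangle^2=\tr S^2
\end{equation}
for every symmetric traceless $S$. We also use the following remark twice:
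\begin{equation}\label{eq:four}
\text{if }b_1+\dots+b_4=0\text{ and all }b_i\ge-\Lambda,
\text{ then }b_1^2+\dots+b_4^2\le12\Lambda^2.
\end{equation}
For an operator $S$ on a Euclidean $4$-space, put $|S|^2=\frac14\tr S^*S$.

The first step of the next proof is the trace inequality of Barnes and Cohn
\cite{BC}, which Poor and Yuen applied to dual pairs of lattices \cite{PY}. The
series in the last step is standard in the theory of effective conductivity.

\begin{prop}\label{prop:near}
The surface $X$ is isomorphic to $X_\zeta$ for some $\zeta$ with
$|\zeta|\le0.144$.
\end{prop}
\begin{proof}
By Voronoi's theorem, there is a perfect form $G$ on $H^1(Y,\Z)$ such that
$Q^{-1}=\sum c_vvv^T$, where $c_v\ge0$ and $v$ ranges over the minimal vectors
of $G$. In dimension four, we may take $G$ to be $A_4$ or $D_4$, with minimum
$2$ and determinant $5$ or $4$ (see \cite{Mar}). By
Proposition~\ref{prop:period}, $4=\sum c_vQ(v)\ge1.36\sum c_v$. Hence
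\begin{equation}\label{eq:BC}
\tr(GQ^{-1})=2\sum c_v<5.883.
\end{equation}
The left-hand side is at least $4(\det G)^{1/4}$, so $G$ is $D_4$.

Write $G(\eta,\eta')=\int\eta\wedge J\eta'$. Then $J$ is an integer matrix with
eigenvalues $\pm id_1,\pm id_2$, where $d_1,d_2>0$, $d_1d_2=2$ and
$d_1^2+d_2^2\in\Z$. Choose a real symplectic basis in which $G$ has diagonal
$(d_1,d_1,d_2,d_2)$ and no other entries. In each symplectic pair, the two
diagonal entries of $Q^{-1}$ have product at least $1$. So
$\tr(GQ^{-1})\ge2(d_1+d_2)$, and \eqref{eq:BC} forces $d_1^2+d_2^2<5$. Thus
$d_1=d_2=\sqrt2$ and $J^2=-2$.

If we identify $D_4$ with the Hurwitz quaternions, then $J$ is left or right
multiplication by a pure Hurwitz quaternion of squared norm $2$. All of these
maps are conjugate under the automorphisms of $D_4$. The period lattice of
$\calB$ is also a scaled copy of $D_4$ \cite{BS,Bav}. We may therefore identify
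$H^1(Y,\Z)$ symplectically with $H^1(\calB,\Z)$ so that $G/\sqrt2$ becomes the
Hodge form of $\calB$. We use this form as the inner product.

As an operator, $Q=C+\Sigma$, where $\Sigma$ is symmetric and anticommutes with
$*$, while $C=\sqrt{1+\Sigma^2}$ commutes with $*$. Put $T=\tr C-4$. Then
$T\le2|\Sigma|^2$, and $T<0.16$ by \eqref{eq:BC}. The traceless operator
$S=Q-1-T/4$ satisfies $|S|\ge|\Sigma|$. By Proposition~\ref{prop:period}, it
also satisfies $\langle Sv,v\rangle\ge-(0.03834+T/4)$ on the unit minimal
vectors. From \eqref{eq:design} and \eqref{eq:four} we obtain
\[
|\Sigma|\le0.11502+\tfrac34T.
\]
This gives first $|\Sigma|<0.24$ and then
$|\Sigma|\le0.11502+\frac32|\Sigma|^2$. Hence $|\Sigma|<0.148$.

It remains to realize $\Sigma$. Let $Q_\zeta$ be the Hodge form of the double
cover of $X_\zeta$, and let $\Sigma_\zeta$ be its part that anticommutes with
$*$. In that conformal structure, the energy of a $1$-form $\alpha$ on $\calB$
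is $\langle(1-M)(1+M)^{-1}\alpha,\alpha\rangle$. Here $M$ is a pointwise
symmetric operator with eigenvalues $\pm|\mu_\zeta|$, and it is real-linear in
$\zeta$. Let $P$ be the projection onto harmonic forms, and let $\Pi$ be $-1$ on
exact forms and $1$ on their orthogonal complement. The minimizer in the class
of a harmonic form $\eta$ is $(1+M)(1+\Pi M)^{-1}\eta$, because this form is
cohomologous to $\eta$ and satisfies the Euler--Lagrange equation. Consequently
\[
Q_\zeta=1-2PMP+2PM(1+\Pi M)^{-1}\Pi MP.
\]

The linear term anticommutes with $*$. The minimal vectors of $\calB$ are the
twelve edge classes, so \eqref{eq:lambda} and \eqref{eq:design} give
$|2PMP|=\frac43|\zeta|$. The linear term is thus an isomorphism onto the
$6$-dimensional space of possible $\Sigma$.

By \eqref{eq:L2}, $MP$ has operator norm at most $|\zeta|$ and Hilbert--Schmidt
norm $\sqrt{8/3}\,|\zeta|$. So the last term has norm $|\cdot|$ at most
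$\sqrt{8/3}\,|\zeta|^2/(1-\sqrt2|\zeta|)$. On the ball $|\zeta|\le0.144$ this is
less than $0.043$. Since $0.148+0.043<\frac43\cdot0.144$, Brouwer's fixed point
theorem provides $\zeta$ in that ball with $\Sigma_\zeta=\Sigma$. Then
$Q_\zeta=Q$, and Torelli's theorem gives $X\cong X_\zeta$.
\end{proof}

\section{The maximum}\label{sec:max}

\subsection{The candidate}
On $X_{t\mathbf e}$ with $t>0$, call an edge curve \emph{short} if
$\lambda_e=-t/\sqrt2$. These are the four edge curves named in
Theorem~\ref{thm:main}, and they have the same extremal length by symmetry.

\begin{lem}\label{lem:cand}
There is a $t\in(0.0106,0.0109)$ for which the systole $F_*$ of
$X_{t\mathbf e}$ is realized exactly by the face curves and the short edge
curves. It satisfies $2.79993<F_*<2.80002$ and
\begin{equation}\label{eq:Fstar}
F_*\ge(1+1.15\,t^2)F_0,\qquad
F_*\ge2\sqrt2\,\big(1-\tfrac{2\sqrt2}{3}t-\tfrac12t^2\big).
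\end{equation}
\end{lem}
\begin{proof}
We use \eqref{eq:E}, \eqref{eq:avg} and Corollary~\ref{cor:line}. At $t=0.0106$,
the short edge curves have extremal length greater than $2.8$ and the face
curves less than $2.8$. At $t=0.0109$, the short edge curves have extremal
length less than $2.7999$ and the face curves greater than $2.7999$. The two
values therefore agree at some intermediate $t$, and the same three estimates
give the bounds on the common value.

The other edge curves have extremal length greater than $2.82$ by \eqref{eq:E}.
All remaining essential simple curves have extremal length at least
$2\sqrt3\,(1-t)/(1+t)>3$.
\end{proof}

We fix such a $t$ from now on.

\subsection{A rhombic dodecahedron}
We write $|\cdot|_\infty$ for the largest absolute value of a coordinate.

\begin{lem}\label{lem:vertex}
Suppose that $|\zeta|\le0.144$ and $\ELsys(X_\zeta)\ge F_*$. Then, after
applying a symmetry of the octahedron,
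\[
|x-t\mathbf e|_\infty\le0.141\,t,\qquad|y|_\infty\le1.31\,t^2,
\qquad\|\zeta\|<0.013.
\]
\end{lem}
\begin{proof}
Put $N=|\zeta|$ and $\Lambda=-\min_e\lambda_e(\zeta)$. For each $k$, the four
forms in \eqref{eq:lambda} add up to zero, so \eqref{eq:four} gives
$N\le3\Lambda$. The edge curves have extremal length at least $F_0$. By
\eqref{eq:E},
\[
N\le0.02296+\frac{4.5\,N^2}{1-\sqrt2\,N}.
\]
The right-hand side is convex, and the inequality fails at $N=0.028$ and at
$N=0.144$. Hence $N<0.028$.

We have $\min_{\mathbf f}A\,\mathbf f\cdot y\le-|A||y|_\infty$. Comparing
\eqref{eq:F} and \eqref{eq:E} with \eqref{eq:Fstar} therefore yields
\begin{gather}
0.97\,|y|_\infty\le\frac{2N^2}{1-\|\zeta\|}-1.15\,t^2,\label{eq:y}\\
|x_i|+|x_j|\le\tau:=t+\tfrac{3\sqrt2}4\big(\tfrac12t^2+R_\zeta\big)
+\sqrt2\,|y|_\infty\qquad(i\ne j).\label{eq:x}
\end{gather}
The inequalities \eqref{eq:x} describe a rhombic dodecahedron, on which
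$|x|\le\tau$.

Since $N<0.028$, we get $|y|_\infty\le2.15N^2$ and
$\tau\le t+0.54t^2+5.27N^2$. Hence $N\le1.006\,|x|\le1.012\,t+5.31N^2$. This
gives $N<0.013$ and then $N\le1.09\,t$. Substituting back into \eqref{eq:y} and
\eqref{eq:x}, we obtain
\[
|y|_\infty\le1.31\,t^2,\qquad R_\zeta\le1.65\,t^2,\qquad\tau\le1.046\,t.
\]
In particular, $\|\zeta\|\le|x|+|y|<0.013$.

On the other hand, \eqref{eq:avg} and \eqref{eq:Fstar} give $N^2\ge0.862\,t^2$,
so $|x|^2\ge0.861\,t^2$. By symmetry, we may assume that
$x_3\ge\max(|x_1|,|x_2|)$. Write this maximum as $1.046\,ts$. Then $s\le\frac12$
and $x_3\le1.046\,t(1-s)$, so that
\[
(1-s)^2+2s^2\ge0.861/1.046^2>0.786.
\]
This forces $s<0.134$, and in particular excludes the vertices of valence three,
where $s=\frac12$. Thus $|x_1|,|x_2|\le0.141\,t$, and it follows that
$0.9\,t\le x_3\le1.046\,t$.
\end{proof}

\subsection{Uniqueness}

\begin{lem}\label{lem:unique}
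Under the hypotheses and normalization of Lemma~\ref{lem:vertex}, we have
$\zeta=t\mathbf e$.
\end{lem}
\begin{proof}
Put $\Delta=\zeta-t\mathbf e$, $m=|\re\Delta|_\infty$ and $n=|y|_\infty$. Then
$m\le0.141\,t$ and $m+n\le0.0017$. Each of the eight systoles $\alpha$ of
$X_{t\mathbf e}$ satisfies $f_\alpha(\zeta)\ge f_\alpha(t\mathbf e)$. By
Lemma~\ref{lem:C11},
\begin{equation}\label{eq:first}
-d_0f_\alpha(\Delta)\le\sqrt3\,t\,(4.2\,m+8.4\,n)+6.3\,(m+n)^2
\le0.09\,m+0.17\,n.
\end{equation}
For some face curve, the left-hand side is at least $0.97\,n$. Hence
$n\le0.113\,m$, and the right-hand side of \eqref{eq:first} is at most
$0.11\,m$. Applying \eqref{eq:first} to the short edge curves now gives
\[
x_3-t+|x_i|\le\sqrt2\,n+\tfrac{3\sqrt2}4\cdot0.11\,m\le0.28\,m
\qquad(i=1,2).
\]
Whichever coordinate realizes $m$, it follows that
\begin{equation}\label{eq:back}
x_3-t\le-0.72\,m.
\end{equation}
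In other words, to leave the vertex we must undo some of the puckering. We show
that this shortens a face curve.

Let $f$ be the average of $f_\alpha-\log F_0$ over the four face curves. The
symmetries that fix $\mathbf e$ force $d_{t\mathbf e}f(\Delta)=D\,(x_3-t)$ for
some number $D$. We have $f(t\mathbf e)\ge1.1499\,t^2$ by \eqref{eq:Fstar}, and
$f(0.77\,t\mathbf e)\le0.791\,t^2$ by \eqref{eq:avg}. By \eqref{eq:taylor},
\[
0.23\,tD\ge(1.1499-0.791-2.1\cdot0.23^2)\,t^2,
\qquad\text{so}\qquad D\ge1.07\,t.
\]

Let $\bar\sigma$ be the average of the measures $\sigma_{\alpha,t\mathbf e}$
over the face curves. It is invariant under $z\mapsto\pm\bar z$ and
$z\mapsto i/z$, so its first moments and its mixed second moments vanish. By
\eqref{eq:mu},
\[
\int|\mu_\Delta|^2\,d\bar\sigma
=\sum_j|\Delta_j|^2\int(1-p_j^2)\,d\bar\sigma\le2(m^2+n^2)\le2.03\,m^2.
\]
We now average \eqref{eq:taylor} over the face curves and use \eqref{eq:back} to
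get
\[
0\le f(\zeta)-f(t\mathbf e)\le-0.77\,tm+4.27\,m^2\le-0.16\,tm.
\]
Therefore $m=0$, and hence $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:line}, $X_{t\mathbf e}=\calO_{r_*}$ for some
$r_*\in(1.0203,1.0212)$. Lemma~\ref{lem:cand} identifies its shortest curves and
bounds their extremal length $F_*$.

Let $X$ be any six-times-punctured sphere with $\ELsys(X)\ge F_*$. Since
$F_*>F_0$, Proposition~\ref{prop:near} shows that $X\cong X_\zeta$ with
$|\zeta|\le0.144$. By Lemma~\ref{lem:unique}, $X$ is conformally or
anti-conformally equivalent to $\calO_{r_*}$. As $\calO_{r_*}$ is invariant
under complex conjugation, the equivalence can be taken to be conformal.

Finally, the face curves remain the shortest curves of $\calO_r$ for $r$ near
$1$. By Proposition~\ref{prop:face}, $\ELsys(\calO_r)>\ELsys(\calO)$ for every
real $r\ne1$ close enough to $1$. So $\calO$ is not a local maximizer.
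\end{proof}

\end{document}
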